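\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}[bthm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\def\P{\mathbb P}
\def\O{\mathcal O}
\def\I{\mathcal J}
\def\E{\mathcal E}
\def\G{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sHom}{\mathcal H om}
\newcommand{\sExt}{\mathcal E xt}

\title{Varieties with Ulrich twisted normal sheaves are determinantal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the normal varieties $X\subset\P^r$ of dimension at least two whose normal sheaf has an Ulrich twist. In any characteristic, they are the linear spaces and the codimension two varieties defined by the maximal minors of a matrix of linear forms. This settles the cases of smooth surfaces in $\P^4$ and smooth threefolds in $\P^5$ left open by Lopez.
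\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^r$ be a variety of dimension $n\ge1$ over an algebraically closed field $F$. A coherent sheaf $\E$ with support $X$ is \emph{Ulrich} when the $n$ twists $\E(-1),\ldots,\E(-n)$ have no cohomology \cite{es}. Such sheaves need not exist \cite{an}, and one would like to know when the embedding itself supplies one.

This problem has been studied for smooth complex varieties. For the conormal bundle, Antonelli, Casnati, Lopez and Raychaudhury \cite{aclr} showed that there are many examples among curves, and only linear spaces in higher dimension. The normal bundle behaves differently. We call $X\subset\P^{n+2}$ \emph{linear determinantal} if, for some $s\ge1$, there is an exact sequence
\begin{equation}\label{res}
0\to\O_{\P^{n+2}}(-s-1)^{\oplus s}\to\O_{\P^{n+2}}(-s)^{\oplus(s+1)}\to\I_X\to0 .
\end{equation}
Equivalently, the ideal of $X$ is generated by the maximal minors of an $s\times(s+1)$ matrix of linear forms. Kleppe and Mir\'o-Roig \cite[Thm.~3.6]{km} proved that $N_X(-1)$ is then Ulrich. In the other direction, Lopez \cite[Thm.~1]{l} proved that if $X$ is smooth and not linear and $N_X(-k)$ is Ulrich, then $k=1$, $r=n+2$ and $n\le3$. Many curves besides the determinantal ones have this property. For $n=2,3$ he found no further example among the known varieties of low degree, and the question remained open \cite[Rmk.~2.3]{l}.

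We show that there is none. The proof allows singularities and works in every characteristic.

\begin{bthm}\label{main}
Let $X\subsetneq\P^r$ be a normal variety of dimension $n\ge2$ and let $k\in\Z$. Then $N_X(-k)$ is Ulrich if and only if $k=1$ and $X$ is either a linear space or a linear determinantal variety of codimension two.
\end{bthm}

The essential case is that of surfaces, where the result takes the form of a sharp inequality.

\begin{bthm}\label{ineq}
Let $S\subset\P^4$ be a normal surface of degree $d$ and sectional genus $g$, whose general hyperplane section $C$ satisfies $H^0(N_C(-2))=0$. Then
\begin{equation}\label{bd}
2\chi(\O_S)+5g\le d^2-4d+5,
\end{equation}
and equality holds if and only if $S$ is linear determinantal.
\end{bthm}

The inequality is easy, and the content of the theorem is the case of equality. Together with \cite{aclr,l}, Theorem \ref{main} completes the classification in dimension at least two for five of the six bundles in the normal and conormal sequences.

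\begin{bcor}\label{list}
Let $X\subset\P^r$ be a smooth complex variety of dimension $n\ge2$ which is not a linear space, and let $\G$ be one of
$$N_X,\quad N_X^*,\quad \Omega^1_X,\quad {T_{\P^r}}_{|X},\quad {\Omega^1_{\P^r}}_{|X}.$$
Then $\G(l)$ is Ulrich if and only if $\G=N_X$, $l=-1$ and $X$ is a linear determinantal surface in $\P^4$ or threefold in $\P^5$.
\end{bcor}

We do not settle the sixth case, that of $T_X$, for which partial results are in \cite{lr}. Nor do our methods bear on the general problems of the existence and the minimal rank of Ulrich bundles.

The proofs go as follows. By taking linear sections one reduces to a surface $S\subset\P^4$ with equality in \eqref{bd}. The Ulrich vanishings allow us to deform $S$ until it meets a fixed plane in $d$ general points (Lemma \ref{def}). For space curves, the use of such vanishings to reach general points is due to Ellingsrud--Hirschowitz and Perrin \cite{eh,p}. Castelnuovo's method, as in \cite{ha}, then bounds $2\chi(\O_S)+5g$ from above. The bound exceeds $d^2-4d+5$ unless $d$ is a triangular number, so it leaves room for a small Rao module of the curve section, starting in low degree. A growth estimate (Lemma \ref{growth}) excludes such a module. This determines $d$ and $g$ (Proposition \ref{key}), and the resolution of the original surface is recovered from them.

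\section{Notation}

A \emph{variety} is an integral projective scheme over $F$. No assumption is made on the characteristic, except in Corollary \ref{list} and in the last section.

\begin{notation}\label{not}
\hfill
\begin{itemize}
\item $X\subset\P^r$ is a normal variety of dimension $n\ge1$, codimension $c\ge1$ and degree $d$.
\item $\I_X$ is its ideal sheaf and $N_X=\sHom(\I_X/\I_X^2,\O_X)$ is its normal sheaf. For a linear section of $X$, both are taken in the linear space cutting it.
\item $C\subset\P^{c+1}$ is a general curve section of $X$, and $g$ is its genus.
\item $S\subset\P^{c+2}$ is a general surface section of $X$, if $n\ge2$.
\item For a curve $C\subset\P^3$, $t(C)$ is the least degree of a surface containing $C$.
\item $T_j=\binom{j+1}{2}$ for $j\ge0$.
\end{itemize}
\end{notation}

By the theorems of Bertini and Seidenberg \cite{se}, general linear sections of $X$ of positive dimension are normal varieties. Thus $C$ is smooth and $S$ is locally Cohen--Macaulay. A sheaf is \emph{acyclic} if all its cohomology groups vanish, including $H^0$.

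\section{General facts about space curves}

The first fact says that the Rao module of a curve grows at least quadratically in degrees that are small compared with $t(C)$.

\begin{lemma}\label{growth}
Let $C\subset\P^3$ be an integral curve. Let $j\ge1$ and $x\ge0$ be integers such that $H^1(\I_C(j))\ne0$ and $j+2x<t(C)$. Then
$$h^1(\I_C(j+x))\ge\binom{x+2}{2}.$$
\end{lemma}

\begin{proof}
Let $R=F[x_0,\ldots,x_3]$ and choose $z\in H^0(\O_C(j))$ which is not the restriction of a form. Let $J\subset R$ be the homogeneous ideal spanned by the forms $f$ such that $fz$ is the restriction of a form. Multiplication by $z$ embeds $(R/J)_x$ in $H^1(\I_C(j+x))$, so we may assume that $J_x\ne0$.

Let $f\in J$ be a nonzero form of least degree $a$. Then $1\le a\le x$, and $fz=f'_{|C}$ with $f'\in R_{j+a}$. Since $a<t(C)$, no factor of $f$ vanishes on $C$. As $C$ is integral, a common factor of $f$ and $f'$ could be cancelled from this equality, contradicting the minimality of $a$. Hence $f$ and $f'$ are coprime.

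Now let $h\in J_x$ and write $hz=h'_{|C}$. The form $hf'-fh'$ vanishes on $C$ and has degree $j+a+x<t(C)$, so it is zero. Therefore $f$ divides $h$, and
$$\dim(R/J)_x\ge\dim R_x-\dim R_{x-a}\ge\dim R_x-\dim R_{x-1}=\binom{x+2}{2}.\qedhere$$
\end{proof}

The second fact is standard; compare \cite{eh} and \cite[Lemma 3.1]{aclr}.

\begin{lemma}\label{spec}
Let $C\subset\P^3$ be a smooth irreducible curve with $H^1(N_C(-2))=0$. Then $H^1(\O_C(l))=0$ for all $l\ge t(C)-2$.
\end{lemma}

\begin{proof}
Let $f$ be a nonzero form of degree $t=t(C)$ vanishing on $C$. In characteristic $p>0$ it is not a $p$-th power, by minimality of $t$. Hence, in any characteristic, some partial derivative of $f$ is nonzero, and this derivative does not vanish on $C$. So $f$ gives a nonzero section of $N_C^*(t)$, that is, a map $N_C(-2)\to\O_C(t-2)$ with cokernel of finite length. Such a map is surjective on $H^1$. This proves the case $l=t-2$, which implies the others.
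\end{proof}

It follows that, among these curves, the linear determinantal ones are recognized by their degree and genus.

\begin{lemma}\label{recog}
Let $C\subset\P^3$ be a smooth irreducible curve with $H^1(N_C(-2))=0$. If
$$\chi(\I_C(s-1))=\chi(\I_C(s-2))=0$$
for some $s\ge2$, then $C$ is linear determinantal.
\end{lemma}

\begin{proof}
The roots of the cubic polynomial $\chi(\I_C(l))=\binom{l+3}{3}-dl-1+g$ add up to $-6$, so
\begin{equation}\label{cubic}
\chi(\I_C(l))=\tfrac16(l-s+1)(l-s+2)(l+2s+3).
\end{equation}
Set $t=t(C)$ and let $l\in\{t-2,t-1\}$. Then $H^0(\I_C(l))=0$ by the definition of $t$, $H^2(\I_C(l))=0$ by Lemma \ref{spec}, and $H^3(\I_C(l))=0$ because $l\ge-1$. Hence $\chi(\I_C(l))=-h^1(\I_C(l))\le0$. But \eqref{cubic} is positive at every integer $l\ge-1$ other than $s-2$ and $s-1$. Therefore $t=s$, and $\I_C(s-2)$ and $\I_C(s-1)$ are acyclic.

In particular $\I_C$ is $s$-regular, so $H^1(\I_C(l))=0$ for $l\ge s-1$. For a general plane section $\Gamma$ we have the exact sequences
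\begin{equation}\label{ideal}
0\to\I_C(l-1)\to\I_C(l)\to\I_\Gamma(l)\to0 .
\end{equation}
They give $H^0(\I_\Gamma(s-1))=0$. Hence $H^1(\I_C(l-1))\to H^1(\I_C(l))$ is injective for $l\le s-1$, and so $H^1(\I_C(l))=0$ for every $l$. Thus the homogeneous ideal of $C$ has projective dimension one. Since it is $s$-regular and has no nonzero element of degree less than $s$, its minimal resolution is linear:
$$0\to\O_{\P^3}(-s-1)^{\oplus a}\to\O_{\P^3}(-s)^{\oplus(a+1)}\to\I_C\to0 .$$
Comparing first Chern classes gives $a=s$.
\end{proof}

\section{Generalities on Ulrich sheaves and normal sheaves}

An Ulrich sheaf $\E$ is $0$-regular, so that
\begin{equation}\label{reg}
H^i(\E(l))=0\quad\text{for } i>0 \text{ and } l\ge-i .
\end{equation}
We also need two well-known properties of normal sheaves. We include the proofs, since $X$ may be singular.

\begin{lemma}\label{sec}
Assume that $n\ge2$ and let $Y$ be a general hyperplane section of $X$. Then restriction gives an exact sequence
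\begin{equation}\label{restr}
0\to N_X(-1)\to N_X\to N_Y\to0 .
\end{equation}
In particular, if $N_X(-k)$ is Ulrich, so is $N_Y(-k)$.
\end{lemma}

\begin{proof}
Let $\G=\I_X/\I_X^2$. The equation $h$ of the hyperplane is a nonzerodivisor on $\O_X$, so $\G\otimes\O_Y=\I_Y/\I_Y^2$. Applying $\sHom_{\O_X}(\G,-)$ to $0\to\O_X(-1)\to\O_X\to\O_Y\to0$ we get
$$0\to N_X(-1)\to N_X\to N_Y\to\sExt^1_{\O_X}(\G,\O_X)(-1)\xrightarrow{\ h\ }\sExt^1_{\O_X}(\G,\O_X).$$
The last map is injective, as a general hyperplane contains no associated point of its target. The final assertion follows from the cohomology of the twists of \eqref{restr}.
\end{proof}

\begin{lemma}\label{ext}
Assume that $X$ is locally Cohen--Macaulay and $c=2$. Then, on $\P^r$,
$$\sHom(\I_X,\I_X)\cong\O_{\P^r},\qquad \sExt^1(\I_X,\I_X)\cong N_X,\qquad \sExt^i(\I_X,\I_X)=0\ \text{ for } i\ge2 .$$
\end{lemma}

\begin{proof}
Since $c=2$, we have $\sHom(\I_X,\I_X)=\sHom(\I_X,\O_{\P^r})=\O_{\P^r}$. Hence there is an exact sequence
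$$0\to N_X\to\sExt^1(\I_X,\I_X)\xrightarrow{\ \alpha\ }\sExt^1(\I_X,\O_{\P^r}).$$
Locally $\I_X$ has projective dimension at most one. This gives the vanishing for $i\ge2$, and identifies $\alpha$ with the multiplication map
$$\I_X\otimes\sExt^1(\I_X,\O_{\P^r})\to\sExt^1(\I_X,\O_{\P^r}).$$
The target is the $\O_X$-module $\sExt^2(\O_X,\O_{\P^r})$, so $\alpha=0$.
\end{proof}

\section{Ulrich normal sheaves}

The results of this section are essentially in \cite{km} and \cite{l}. We prove them in the generality that we need.

\begin{lemma}\label{conv}
If $X$ is linear determinantal, then $N_X(-1)$ is Ulrich.
\end{lemma}

\begin{proof}
By \eqref{res}, $R\sHom(\I_X,\I_X)$ is represented by a complex whose terms are direct sums of copies of $\O_{\P^{n+2}}(e)$ with $e\in\{-1,0,1\}$. For $2\le p\le n+1$, all the sheaves $\O_{\P^{n+2}}(e-p)$ are acyclic. By Lemma \ref{ext}, so is $N_X(-p)$.
\end{proof}

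\begin{lemma}[numerical conditions]\label{num}
\hfill
\begin{itemize}
\item[(i)] If $N_X(-k)$ is Ulrich and $d\ge2$, then $k=1$ and $c=2$.
\item[(ii)] If $S\subset\P^4$ is a normal surface, then $\chi(N_S(-2))=2\chi(\O_S)+5g-(d^2-4d+5)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), the bundle $N_C(-k-1)$ is acyclic by Lemma \ref{sec}. Since $N_C(-1)$ is globally generated, we have $k\ge1$. No twist $\O_C(l)$ is acyclic, as it has sections for $l\ge0$ and negative Euler characteristic for $l<0$. Hence $c\ge2$. Now $\deg N_C=(c+2)d+2g-2$, and Riemann--Roch gives
$$0=-\chi(N_C(-k-1))=(c-2)(d+g-1)+c(k-1)d .$$
Both summands are nonnegative, and (i) follows.

For (ii), write $\chi(-,-)$ for the Euler form on $\P^4$. Riemann--Roch gives $\chi(\O_S,\O_S(l))=d^2$, and Serre duality gives $\chi(\O_S,\O_{\P^4}(l))=\chi(\O_S(-l-5))$. By Lemma \ref{ext} and additivity,
$$\chi(N_S(l))=\chi(\O_{\P^4}(l))-\chi(\I_S,\I_S(l))=\chi(\O_S(l))+\chi(\O_S(-l-5))-d^2 .$$
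Take $l=-2$ and use $\chi(\O_S(m))=\chi(\O_S)+\frac12dm(m+1)+(1-g)m$.
\end{proof}

\section{Properties of the surface section}

We say that a set $\Gamma\subset\P^2$ of $d$ points has \emph{maximal rank} if, for every $i\ge0$, it imposes $\min\{d,T_{i+1}\}$ conditions on forms of degree $i$. A general set of $d$ points has maximal rank.

\begin{lemma}\label{def}
Let $S\subset\P^4$ be a normal surface such that $N_S(-1)$ is Ulrich, and let $\Pi\subset H\subset\P^4$ be a general flag consisting of a plane and a hyperplane. Then there is an integral surface $S'\subset\P^4$, with the same Hilbert polynomial as $S$, such that:
\begin{itemize}
\item[(i)] $C'=S'\cap H$ is a smooth irreducible curve with $H^1(N_{C'}(-2))=0$;
\item[(ii)] $\Gamma'=C'\cap\Pi$ consists of $d$ distinct points and has maximal rank.
\end{itemize}
\end{lemma}

\begin{proof}
Set $C=S\cap H$ and $\Gamma=C\cap\Pi$. By Lemma \ref{sec} and \eqref{reg},
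\begin{equation}\label{van}
H^1(N_S)=H^1(N_S(-1))=0,\qquad H^1(N_C(-1))=H^1(N_C(-2))=0 .
\end{equation}
A locally Cohen--Macaulay subscheme of codimension two of a projective space has no local obstructions, so it is a smooth point of the Hilbert scheme whenever $H^1$ of its normal sheaf vanishes \cite[\S\S 6, 8]{h}. Thus $[S]$ has a smooth irreducible open neighborhood $U$ in the Hilbert scheme.

After shrinking $U$, every $S'$ in $U$ is integral, satisfies (i), and meets $\Pi$ in $d$ distinct points. Indeed these conditions are open and hold for $S$. The sections by $H$ and by $\Pi$ are flat over $U$, because on each fiber they are cut successively by nonzerodivisors. We obtain a morphism $\rho\colon U\to V$, where $V$ is the smooth irreducible scheme parametrizing sets of $d$ distinct points of $\Pi$.

The differential of $\rho$ at $[S]$ is the composition of the restriction maps
$$H^0(N_S)\to H^0(N_C)\to H^0({N_C}_{|\Gamma})=H^0(N_\Gamma).$$
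Both maps are surjective by \eqref{van}. Hence $\rho$ is smooth at $[S]$, and therefore dominant. A general $S'$ in $U$ then satisfies (ii).
\end{proof}

We come to the main step.

\begin{prop}\label{key}
Let $S\subset\P^4$ be an integral surface of degree $d\ge2$. Let $C$ be a smooth irreducible hyperplane section of $S$, of genus $g$, and let $\Gamma$ be a plane section of $C$ consisting of $d$ distinct points. Assume that $\Gamma$ has maximal rank, that $H^1(N_C(-2))=0$, and that
\begin{equation}\label{eq}
2\chi(\O_S)+5g=d^2-4d+5 .
\end{equation}
Then $d=T_s$ for some $s\ge2$, and $\I_C(s-2)$ and $\I_C(s-1)$ are acyclic.
\end{prop}

\begin{proof}
Define $s\ge2$ by $T_{s-1}<d\le T_s$, and set
$$u=d-T_{s-1}\ge1,\qquad v=T_s-d\ge0,$$
so that $u+v=s$. For $i\ge1$, let $b_i$ be the corank of the restriction $H^0(\O_C(i))\to H^0(\O_\Gamma(i))$. The sequence $0\to\O_C(i-1)\to\O_C(i)\to\O_\Gamma(i)\to0$ shows that, for $l\ge0$,
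\begin{equation}\label{sums}
h^0(\O_C(l))=1+\sum_{i=1}^{l}(d-b_i),\qquad h^1(\O_C(l))=\sum_{i>l}b_i .
\end{equation}
Since $\Gamma$ has maximal rank, we have $b_i=0$ for $i\ge s-1$, and
$$b_i=d-T_{i+1}-\varepsilon_i\quad\text{with }\varepsilon_i\ge0,\qquad\text{for }1\le i\le s-2 .$$
Set $\delta=\sum_{i=1}^{s-2}\varepsilon_i$. We will prove that $\delta=v=0$.

\begin{claim}\label{c1}
$\sum_{i=1}^{s-2}(2i+3)\varepsilon_i\le uv$.
\end{claim}

\begin{proof}
The sequences $0\to\O_S(l-1)\to\O_S(l)\to\O_C(l)\to0$ and Serre vanishing give
$$\chi(\O_S)\le1+h^2(\O_S)\le1+\sum_{l\ge1}h^1(\O_C(l))=1+\sum_{i\ge1}(i-1)b_i .$$
As $g=\sum_{i\ge1}b_i$, we deduce from \eqref{eq} that
\begin{equation}\label{low}
d^2-4d+3\le\sum_{i=1}^{s-2}(2i+3)b_i .
\end{equation}
By induction on $s$ one has
$$\sum_{m=0}^{s-1}(2m+1)=T_{s-1}+T_s,\qquad \sum_{m=0}^{s-1}(2m+1)T_m=T_{s-1}T_s .$$
Hence
$$\sum_{m=0}^{s-1}(2m+1)(d-T_m)=(T_{s-1}+T_s)d-T_{s-1}T_s=d^2+uv .$$
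The terms with $m=0,1$ add up to $4d-3$. Removing them and writing $m=i+1$, we get
$$\sum_{i=1}^{s-2}(2i+3)(b_i+\varepsilon_i)=d^2-4d+3+uv .$$
The claim follows by comparing this with \eqref{low}.
\end{proof}

\begin{claim}\label{c2}
We have $t(C)\ge s$ and
\begin{equation}\label{rao}
h^1(\I_C(l))=\sum_{i=1}^{l}\varepsilon_i\quad\text{for }0\le l\le s-2,\qquad h^1(\I_C(s-1))=\delta-v .
\end{equation}
In particular $\delta\ge v$.
\end{claim}

\begin{proof}
Since $d>T_{s-1}$, no plane curve of degree at most $s-2$ contains $\Gamma$. Hence $t(C)\ge s-1$ by \eqref{ideal}. Suppose that $t(C)=s-1$. Then $H^1(\O_C(s-3))=0$ by Lemma \ref{spec}. For $s=2$ this is false, as $h^1(\O_C(-1))=d+g-1>0$. For $s\ge3$ it gives $b_{s-2}=0$, that is $\varepsilon_{s-2}=u$. Then Claim \ref{c1} gives $(2s-1)u\le uv$, which is impossible because $u\ge1$ and $v\le s-1$. Thus $t(C)\ge s$.

For $0\le l\le s-1$ we now have $H^0(\I_C(l))=0$. Using \eqref{sums} and $\binom{l+3}{3}=1+\sum_{i=1}^lT_{i+1}$, we obtain
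$$h^1(\I_C(l))=h^0(\O_C(l))-\binom{l+3}{3}=\sum_{i=1}^{l}(d-b_i-T_{i+1}).$$
The summands equal $\varepsilon_i$ for $i\le s-2$, and the summand for $i=s-1$ equals $-v$.
\end{proof}

\begin{claim}\label{c3}
$\delta=0$.
\end{claim}

\begin{proof}
Suppose that $\delta>0$, and let $j\ge1$ be the least index with $\varepsilon_j>0$. By the two previous claims,
\begin{equation}\label{sand}
0<(2j+3)\delta\le uv\le u\delta .
\end{equation}
Hence $v\ge1$ and $u\ge2j+3$, so that
\begin{equation}\label{early}
s\ge2j+4 .
\end{equation}
Set $x=\lfloor(s-1-j)/2\rfloor$. Then $x\ge1$ and $j+2x\le s-1<t(C)$, and in particular $j+x\le s-2$. By \eqref{rao} we have $H^1(\I_C(j))\ne0$, so Lemma \ref{growth} applies. Together with \eqref{rao} and $x+1\ge(s-j)/2$, it gives
$$\delta\ge h^1(\I_C(j+x))\ge\binom{x+2}{2}\ge\frac{(s-j)^2}{8}.$$
Since $uv\le s^2/4$, we deduce from \eqref{sand} that
$$(2j+3)(s-j)^2\le2s^2 .$$
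On the other hand, \eqref{early} implies $\frac{s-j}{s}\ge\frac{j+4}{2j+4}$. Therefore
$$0\ge(2j+3)(j+4)^2-2(2j+4)^2=2j^3+11j^2+24j+16,$$
a contradiction.
\end{proof}

By Claims \ref{c2} and \ref{c3} we have $\delta=v=0$, so $d=T_s$. Let $l\in\{s-2,s-1\}$. Then $H^0(\I_C(l))=H^1(\I_C(l))=0$ by Claim \ref{c2}, $H^2(\I_C(l))=H^1(\O_C(l))=0$ by \eqref{sums}, and $H^3(\I_C(l))=0$ because $l\ge0$.
\end{proof}

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{ineq}]
For a smooth curve in $\P^3$ one has $\chi(N_C(-2))=0$, so the hypothesis says that $N_C(-2)$ is acyclic. Hence $H^0(N_C(l))=0$ for $l\le-2$ and $H^1(N_C(l))=0$ for $l\ge-2$.

As $N_S$ is torsion-free, $H^0(N_S(l))=0$ for $l\ll0$. Also $H^2(N_S(l))=0$ for $l\gg0$. The twists of \eqref{restr} then give
$$H^0(N_S(-2))=H^2(N_S(-2))=0,\qquad H^i(N_S(-3))\cong H^i(N_S(-2))\ \text{ for all } i .$$
Thus $\chi(N_S(-2))=-h^1(N_S(-2))\le0$, with equality if and only if $N_S(-1)$ is Ulrich. By Lemma \ref{num}(ii) this proves \eqref{bd}. By Lemma \ref{conv}, equality holds for linear determinantal surfaces.

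Conversely, assume that equality holds, so that $N_S(-1)$ is Ulrich. If $d=1$, then $S$ is a plane, which is the case $s=1$ of \eqref{res}. Assume that $d\ge2$. The surface $S'$ of Lemma \ref{def} has the same $d$, $g$ and $\chi(\O)$ as $S$, so Proposition \ref{key} applies to $S'$, $C'$ and $\Gamma'$. Since $C$ and $C'$ have the same degree and genus, there is an $s\ge2$ with
$$\chi(\I_C(s-1))=\chi(\I_C(s-2))=0 .$$
By Lemma \ref{recog}, the curve $C$ is linear determinantal.

It remains to lift the resolution from $C$ to $S$. We do this in any dimension. Let $Z\subset\P^m$ be a variety of dimension at least two with a linear determinantal hyperplane section $Y=Z\cap\{h=0\}$. By \eqref{res}, $H^1(\I_Y(l))=0$ for all $l$. Hence all the maps $H^1(\I_Z(l-1))\to H^1(\I_Z(l))$ are surjective. These groups vanish for $l<0$, because $Z$ is integral, so they vanish for every $l$. It follows that the homogeneous ideals satisfy $I_Y=I_Z/hI_Z$, and so they have the same graded Betti numbers. Therefore $Z$ is linear determinantal. Taking $Z=S$ completes the proof.
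\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $X$ is a linear space, then $N_X=\O_X(1)^{\oplus c}$, and $N_X(-k)$ is Ulrich exactly when $k=1$. If $X$ is linear determinantal, then $N_X(-1)$ is Ulrich by Lemma \ref{conv}.

Now assume that $d\ge2$ and that $N_X(-k)$ is Ulrich. Then $k=1$ and $c=2$ by Lemma \ref{num}(i). By Lemma \ref{sec}, both $N_S(-1)$ and $N_C(-1)$ are Ulrich. Hence $H^0(N_C(-2))=0$, and equality holds in \eqref{bd} by Lemma \ref{num}(ii). So $S$ is linear determinantal by Theorem \ref{ineq}. Applying the last paragraph of the previous proof $n-2$ times, we conclude that $X$ is linear determinantal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
The bundle $N_X^*$ is excluded by \cite[Thm.~1 and Lemma 5.2]{aclr}: if one of its twists is Ulrich, then $X$ is a curve or a linear space. The bundles $\Omega^1_X$, ${T_{\P^r}}_{|X}$ and ${\Omega^1_{\P^r}}_{|X}$ are excluded by \cite[Prop.~4.1]{l}: if a twist of one of them is Ulrich, then $X$ is a rational curve.

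By Theorem \ref{main}, it remains to see that a linear determinantal variety with $s\ge2$ and $n\ge4$ is singular. The $s\times(s+1)$ matrices of rank at most $s-2$ form a cone of codimension $6$. Since $n+2\ge6$, the matrix in \eqref{res} has rank at most $s-2$ at some point of $\P^{n+2}$. At that point $\I_X$ needs at least three generators, so $X$ is singular there.
\end{proof}

\section{Examples}

In this section $F=\mathbb C$. All the varieties in Theorem \ref{main} occur, and the examples below show that the statement extends neither to curves nor to arbitrary twists.

\begin{example}
Let $s\ge2$. The $s\times(s+1)$ matrices of rank less than $s$ form a normal variety of codimension $2$ in $\P^{s(s+1)-1}$, whose singular locus is empty or has codimension $6$ in that space. Its general linear sections, and the cones over it, are normal linear determinantal varieties of degree $T_s$ and of any dimension $n\ge2$. For $n=2,3$ the general linear sections are smooth. For $n=2$ and $s=2,3$ they are the cubic scroll and the Bordiga surface.
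\end{example}

\begin{example}
A smooth rational quartic $C\subset\P^3$ has $N_C\cong\O_{\P^1}(7)^{\oplus2}$ \cite{ev}, so $N_C(-1)$ is Ulrich. It is not linear determinantal, since $4$ is not a triangular number. Thus Theorem \ref{main} fails for $n=1$. Such a curve is the general hyperplane section of the projected Veronese surface $S\subset\P^4$. For this surface \eqref{bd} reads $2\le5$, and $h^1(N_S(-2))=3$.
\end{example}

\begin{example}
Let $S\subset\P^4$ be a smooth intersection of two quadrics, viewed as the blow-up of $\P^2$ at five points, and let $L=\O_S(2\ell-e_1-e_2)$ in the usual basis of the Picard group. The line bundle $L(-1)$ and its dual have degree $0$ and self-intersection $-2$. They have no $H^0$ and no $H^2$, and so they are acyclic by Riemann--Roch. By Serre duality $L(-2)$ is acyclic as well. Hence $N_S\otimes L(-2)\cong L^{\oplus2}$ is Ulrich, although $S$ is not linear determinantal. So in Theorem \ref{main} the twist has to be a multiple of the hyperplane class.
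\end{example}

\end{document}
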